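# The Exact Convergence Rate of Gauss–Seidel, SOR and Kaczmarz Receivers over Large Rayleigh Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—Gauss–Seidel, successive over-relaxation (SOR) and Kaczmarz iterations avoid matrix inversion in massive multiple-input multiple-output (MIMO) receivers. Their speed is governed by the spectral radius of a non-normal product of random matrices, for which only bounds have been available. We determine the limit of this spectral radius for real and complex Gaussian channels, for every aspect ratio $c\ne1$ and every relaxation parameter in $(0,2)$. For Gauss–Seidel the limit is $\exp(-s\tanh(s/2))$, where $c=2s/(e^{2s}-1)$. As the condition number $\chi$ of the Gram matrix grows, optimally tuned SOR needs of order $\chi^{3/4}$ sweeps per digit, and we find the sharp constants. Sampling with replacement and random reshuffling both need at least of order $\chi$ sweeps, however they are tuned. The proof follows a deterministic equivalent for the trace of a product of two resolvents up to the curve on which it diverges.

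## I. Introduction

Linear detection in massive MIMO requires solving a large linear system. Gauss–Seidel detectors do this by updating one user at a time [2]. In the daisy-chain decentralized architecture, each antenna corrects the current estimate and passes it on, which is the Kaczmarz iteration [3]. In both cases the latency depends on the number of sweeps, and hence on the spectral radius of the sweep matrix.

This spectral radius is known exactly for consistently ordered matrices, where optimal relaxation reduces the number of sweeps from order $\chi$ to order $\chi^{1/2}$ [5]. Dense random matrices lack that structure. The general bounds of Oswald and Zhou [6] guarantee a rate of order $1/\chi$ at best, with a logarithmic loss for a prescribed order. Sun and Ye [7] showed that the cyclic order can be far slower than a random one in the worst case, although it performs well in practice. For MIMO channels, [2] proves convergence and [3] evaluates a single pass. The lack of a satisfactory rate for the cyclic iteration is noted in [4] and [8].

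Random orders are better understood. Strohmer and Vershynin [8] bounded the rate under sampling with replacement, and exact large-system dynamics for such sampling appear in [9]. Whether one fixed order can beat reshuffling was asked, in a worst-case form, in [10]. To our knowledge, the limiting rate of the cyclic iteration on a Gaussian matrix has not been determined, even without relaxation. The difficulty is that every sweep reuses the same matrix, and that this matrix is not normal.

Our starting point is an idea of Zhuang *et al.* [1], who analyzed the one-shot fusion of local receivers. They pair two different resolvents built from the same channel and obtain a deterministic equivalent, with a polynomial error, for the trace of their product [1, Lemma 3]. That equivalent has a denominator which stays invertible in their setting. We pair two resolvents of the sweep matrix and move the spectral parameters until the denominator vanishes. Where it is positive there are no eigenvalues. Where it vanishes, the polynomial error and analyticity force eigenvalues to appear.

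We derive the equivalent by adding one column at a time, in place of the integration by parts used in [1]. Moving the spectral parameter during this process is the method of characteristics, as in [11]. A blow-up time involving a logarithmic mean also occurs in the work of Driver, Hall and Kemp on free multiplicative Brownian motion [12]. The use of quadratic forms to prove invertibility follows [13].

Our contributions are the following.

1) We find the almost sure limit of the spectral radius for all $c\neq1$ and all relaxation parameters, together with the curve that bounds the spectrum.
2) We give a closed form for Gauss–Seidel. For $c<1$, its rate is more than twice that of its randomized version.
3) We determine the optimal relaxation as $c\to1$ and show that the optimal rate is of order $\chi^{-3/4}$.
4) We prove that neither sampling with replacement nor reshuffling attains this order.

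Section II describes the model. Section III states the results, Section IV evaluates them, and Section V concludes. The proofs are in the appendices.

*Notations:* We write $\|\cdot\|$ for the spectral or Euclidean norm, $s_{\min}$ for the least singular value, and $\langle A\rangle=N^{-1}\operatorname{Tr}A$. For matrices, $O(\cdot)$ refers to the spectral norm. An event holds *with overwhelming probability* (w.o.p.) if, for every $D$, it fails with probability $O(N^{-D})$. Constants $C$ do not depend on $N$ and may change between lines.

## II. System Model

### A. Iterative Receivers

Let $H=[h_1,\dots,h_M]$ be an $N\times M$ matrix. Put $u_j=h_j/\|h_j\|$ and $U=[u_1,\dots,u_M]$. For a relaxation parameter $\omega\in(0,2)$, define
$$T_j=I-\omega u_ju_j^H,\qquad P=T_M\cdots T_1 .\tag{1}$$

*Gauss–Seidel and SOR detection ($M<N$):* With $M$ users, $N$ antennas and received vector $y$, the zero-forcing estimate $\hat x$ solves $H^HH\hat x=H^Hy$. Step $j$ adds $\omega h_j^H(y-Hx)/\|h_j\|^2$ to the $j$-th entry of $x$. This multiplies $H(x-\hat x)$ by $T_j$. Gauss–Seidel is the case $\omega=1$.

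*Daisy-chain detection ($M>N$):* With $N$ users and $M$ antennas, antenna $j$ has channel $h_j^H$ and observes $y_j$. It adds $\omega h_j(y_j-h_j^Hx)/\|h_j\|^2$ to $x$. One pass multiplies the deviation of $x$ from the fixed point of a pass by $P$.

### B. Convergence Factor

Let $\mathcal R$ be the range of $H$. Each $T_j$ is a contraction that preserves $\mathcal R$ and fixes $\mathcal R^\perp$ pointwise. Hence $P=P_{\mathcal R}\oplus I$. In both receivers, the asymptotic error reduction per sweep is the spectral radius $\varrho_N$ of $P_{\mathcal R}$.

Let $L$ be the strictly lower triangular part of $U^HU$. In a sweep $r_j=T_jr_{j-1}$, the numbers $a_j=\omega u_j^Hr_{j-1}$ satisfy $(\omega^{-1}I+L)a=U^Hr_0$. Therefore
$$I-P=U(\omega^{-1}I+L)^{-1}U^H.\tag{2}$$

## III. Asymptotic Rate Analysis

**Assumption A.1.** The entries of $H$ are independent standard Gaussian variables, either all real or all circularly symmetric complex.

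**Assumption A.2.** $N\to\infty$ and $M=cN+O(1)$, where $c\in(0,\infty)\setminus\{1\}$ and $\omega\in(0,2)$ are fixed.

The logarithmic mean is
$$\operatorname{LM}(\alpha,\beta)=\int_0^1\alpha^t\beta^{1-t}dt=\frac{\beta-\alpha}{\log(\beta/\alpha)}.$$
It is symmetric, increasing and concave, and it lies between the geometric and arithmetic means. With $b=1-\omega$, define for $w\in\mathbb C$
$$\ell(w)=\operatorname{LM}\big(|1-w|^2,|1-bw|^2\big),\qquad f(w)=\frac{1-bw}{1-w}\,e^{-c\omega w},\tag{3}$$
$$\Omega=\{w:\ c\,\ell(w)<1\},\qquad w_*=\min_{w\in\partial\Omega}|w| .\tag{4}$$
The set $\Omega$ is open and bounded, and it contains $1$. Let $\mathcal E=\{0,1,1/b\}$, omitting $1/b$ if $b=0$. On $\mathcal E$ the function $\ell$ equals $0$ or $1$, so $\partial\Omega$ avoids $\mathcal E$. In particular, $w_*>0$.

**Theorem 1.** *Under A.1 and A.2,*
$$\varrho_N\xrightarrow{a.s.}e^{-\gamma},\qquad \gamma=\gamma(c,\omega)=\frac c2\,\omega(2-\omega)\,w_*^2 .\tag{5}$$
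*Moreover, for all $\eta,\delta>0$, w.o.p. $\|P_{\mathcal R}^k\|\le N^\delta(e^{-\gamma}+\eta)^k$ for every $k\ge0$.*

Theorem 1 rests on the following description of the spectrum.

**Theorem 2.** *Under A.1 and A.2, the following hold.*

*(a) For every compact $\mathcal K\subset\Omega\setminus\mathcal E$ and every $\delta>0$, w.o.p. $\|(z-P)^{-1}\|\le N^\delta$ for all $z\in f(\mathcal K)$.*

*(b) For every $w\in\partial\Omega$, each fixed neighborhood of $f(w)$ contains an eigenvalue of $P$ w.o.p.*

*Proof:* Both theorems are proved in Appendix D. ∎

**Remark 1.** Two limits serve as checks. As $\omega\to0$, we have $\ell(w)\to|1-w|^2$ and $\gamma/\omega\to(1-\sqrt c)^2$. This is the rate of gradient flow at the Marchenko–Pastur edge. As $c\to0$ with $b\neq0$, we have $w_*^2\sim1/(c\operatorname{LM}(1,b^2))$ and $e^{-\gamma}\to|1-\omega|$. This is the factor of SOR for orthogonal columns.

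### A. Special Case Study: Gauss–Seidel and Kaczmarz

In most cases (4) reduces to a scalar equation.

**Corollary 1.** *Suppose $c>1$ or $\omega\le1$. Then $w_*=|v|$, where $v$ is the unique solution of*
$$c\,\omega v\,\big(2-(2-\omega)v\big)=2\log\frac{1-bv}{1-v}\tag{6}$$
*in $(0,1)$ if $c>1$, and in $(-\infty,0)$ if $c<1$. In particular,*
$$\gamma(c,1)=s\tanh\frac s2,\qquad\text{where}\quad c=\frac{2s}{e^{2s}-1}.\tag{7}$$

*Proof:* See Appendix E. ∎

### B. Optimal Relaxation

Let $\gamma^{\rm opt}(c)=\sup_\omega\gamma(c,\omega)$.

**Corollary 2.** *As $c\to1$,*
$$\gamma^{\rm opt}(c)\sim\begin{cases}\frac89(1-c)^{3/2},&c<1,\\[2pt] \frac23(c-1)^{3/2},&c>1.\end{cases}\tag{8}$$
*These rates are attained to leading order by $\omega=2-\frac43\sqrt{1-c}$ and $\omega=2-\frac23\sqrt{c-1}$, respectively.*

*Proof:* See Appendix F. ∎

**Remark 2.** The limiting condition number of the Gram matrix on its range is $\chi=(1+\sqrt c)^2/(1-\sqrt c)^2\sim16/(1-c)^2$. Thus $\gamma(c,1)\sim8/\chi$. The optimal rate is asymptotic to $\frac{64}{9}\chi^{-3/4}$ for $c<1$ and to $\frac{16}3\chi^{-3/4}$ for $c>1$. Relaxation therefore improves the exponent, but does not reach the value $1/2$ of [5].

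### C. Comparison with Random Orders

Suppose each sweep uses $M$ fresh random indices, drawn uniformly either with replacement (wr) or as a permutation (rr). Given $H$, the mean sweep matrix $\bar P$ is Hermitian, because reversing the order takes the adjoint. After $k$ sweeps the error satisfies $\mathbb E\|r_k\|\ge\|\bar P^kr_0\|$. Hence $-\log\|\bar P_{\mathcal R}\|$ is an upper bound on the rate at which the expected error decays from the worst initial vector. Denote this bound by $\gamma_N^{\rm wr}$ or $\gamma_N^{\rm rr}$.

**Corollary 3.** *Under A.1 and A.2, the following hold almost surely.*

*(a) $\gamma^{\rm wr}_N\to\omega(1-\sqrt c)^2$, whereas $\gamma(c,1)>2(1-\sqrt c)^2$ for every $c<1$.*

*(b) There are absolute constants $C,\epsilon_0>0$ such that $\limsup_N\gamma_N^{\rm rr}\le C(1-c)^2$ whenever $|1-c|\le\epsilon_0$, for every $\omega$.*

*Proof:* See Appendix G. ∎

**Remark 3.** For $c<1$, plain Gauss–Seidel is faster than sampling with replacement for every choice of $\omega$ in the latter. As $c\to1$, tuned cyclic SOR beats both random orders by a factor of at least order $\chi^{1/4}$.

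## IV. Numerical Results

The table evaluates the limiting factors per sweep for $\omega=1$. The entries come from (7) and Corollary 3(a), and are not simulations.

| $c$ | $1/8$ | $1/4$ | $1/2$ | $2$ |
|---|---|---|---|---|
| Cyclic order (exact) | 0.324 | 0.541 | 0.826 | 0.740 |
| With replacement (lower bound) | 0.658 | 0.779 | 0.918 | 0.842 |

## V. Conclusion

We determined the convergence factor of Gauss–Seidel, SOR and Kaczmarz sweeps on large Gaussian matrices. With optimal relaxation, a fixed order needs of order $\chi^{3/4}$ sweeps per digit, which neither random order achieves. The results take $N\to\infty$ before $c\to1$. Correlated channels, regularized detection and the case $c=1$ are not covered.

## Appendix A: Useful Results

### A. Standard Estimates

Let $u$ be uniform on the real or complex unit sphere, so that $\mathbb Euu^H=I/N$. Write $u=h/\|h\|$ with $h$ Gaussian; then $u$ is independent of $\|h\|$. The trace lemma [14, Lemma 2.7], applied to $A-\langle A\rangle I$, gives for $p\ge2$
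$$\|u^HAu-\langle A\rangle\|_{L^p}\le C_pN^{-1/2}\langle AA^H\rangle^{1/2},\qquad \big\|\,\|Au\|^2\big\|_{L^p}\le C_p\langle AA^H\rangle.\tag{9}$$
The second bound follows from the first, applied to $A^HA$.

For a random matrix put $\|X\|_p=(\mathbb E\operatorname{Tr}|X|^p)^{1/p}$. Let $Y_k$ be matrix martingale differences, and let $\mathbb E_k$ denote expectation given the past of $Y_k$. The noncommutative Burkholder inequality [15] states that, for $p\ge2$,
$$\Big\|\sum_kY_k\Big\|_p^2\le C_p\Big[\Big(\sum_k\|Y_k\|_p^p\Big)^{2/p}+\Big\|\sum_k\mathbb E_kY_kY_k^H\Big\|_{p/2}+\Big\|\sum_k\mathbb E_kY_k^HY_k\Big\|_{p/2}\Big].\tag{10}$$

For a nonzero real polynomial $q$ of degree at most two in Gaussian variables, the Carbery–Wright inequality [16] states that
$$\mathbb P\big(|q|\le t(\mathbb Eq^2)^{1/2}\big)\le C\sqrt t.\tag{11}$$

Let $H_J$ consist of the columns indexed by $J$, and put $\theta=(\sqrt{|J|}+t)/\sqrt N$. By [17, Theorem 4.6.1], with probability at least $1-2e^{-t^2}$,
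$$\|N^{-1}H_J^HH_J-I\|\le C\max(\theta,\theta^2).\tag{12}$$
The complex case follows by separating real and imaginary parts.

Finally, let $\lambda_-$ and $\lambda_+$ be the extreme nonzero eigenvalues of $UU^H$. By the Bai–Yin theorem [18], Gaussian concentration, and (12) with $|J|=1$, they lie w.o.p. within any fixed distance of $(1\mp\sqrt c)^2$.

### B. The Triangular Part

**Lemma 1.** *For $c\le2$ there is an absolute constant $C$ such that, w.o.p., $\|L\|\le C$ and $\|(\omega^{-1}I+L)^{-1}\|\le C$.*

*Proof:* Bisect $\{1,\dots,M\}$ recursively. Let $L_k$ contain the entries of $L$ that join the two halves of an interval of depth $k$. Then $L=\sum_kL_k$, with $O(\log N)$ terms. Each $L_k$ is a direct sum of off-diagonal blocks of matrices $U_J^HU_J$ with $|J|\le\lceil2^{-k}M\rceil$. By (12) with $t=\log N$, w.o.p.
$$\|L_k\|\le C(2^{-k/2}+N^{-1/2}\log N)\quad\text{for all }k.$$
Summing gives the first bound.

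Choose an absolute $k_0$ such that $L''=\sum_{k\ge k_0}L_k$ has norm at most $1/4$. Then $Z=\omega^{-1}I+L''$ is block diagonal and $\|Z^{-1}\|\le4$. The matrix $Z^{-1}(L-L'')$ is strictly block lower triangular with $2^{k_0}$ blocks. Its Neumann series terminates after $2^{k_0}$ terms, which gives the second bound. ∎

### C. Two Resolvents

For $w,w'\notin\mathcal E$, define
$$Q(w)=(I-P/f(w))^{-1},\qquad B(w)=Q(w)-I,\qquad \Upsilon(w,w')=\omega^2w\bar w'\,\langle B(w)B(w')^H\rangle .$$
Put $\alpha=(1-w)(1-\bar w')$, $\beta=(1-bw)(1-b\bar w')$ and $\psi=\beta-\alpha$. Let
$$V_t(w,w')=e^{-\psi t}\Big(\frac1\alpha-\int_0^te^{\psi s}ds\Big),\qquad\text{so that}\quad \partial_tV_t=-1-\psi V_t.\tag{13}$$
When $w'=w$, the bracket is real and strictly decreasing in $t$. It vanishes at $t=1/\ell(w)$. Hence
$$V_t(w,w)>0\ \ \text{for }w\in\Omega\setminus\mathcal E,\ 0\le t\le c,\qquad V_c(w,w)=0\ \ \text{for }w\in\partial\Omega.\tag{14}$$

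**Lemma 2.** *Let $\mathcal K\subset\Omega\setminus\mathcal E$ be compact and let $0<\delta\le1/24$. W.o.p., for all $w,w'\in\mathcal K$, the matrix $Q(w)$ exists and*
$$\|Q(w)\|\le 2N^\delta,\qquad|\Upsilon(w,w')V_c(w,w')-1|\le CN^{-1/6}.$$

The exponent $1/6$ does not depend on $\mathcal K$. This is essential for Theorem 2(b).

**Lemma 3.** *For every compact $\mathcal A\subset\{0<|z|<1\}$, with $dA$ denoting area,*
$$\mathbb E\int_{\mathcal A}\|(z-P)^{-1}\|^{1/4}dA(z)\le CN^{5/4}.$$

## Appendix B: Proof of Lemma 2

We prove the bounds for a fixed pair $w,w'$, with $\|Q\|\le N^\delta$ and constants uniform on $\mathcal K$. A union bound over an $N^{-2}$-net of $\mathcal K^2$ and the resolvent identity then give the lemma. Primes mark quantities associated with $w'$, and $\Lambda=N^\delta$.

### A. Adding One Column

Set
$$g=\omega w,\qquad m=\frac{1-w}{\omega w},\qquad t_n=\frac{cn}M,\qquad z_n=\frac{1-bw}{1-w}e^{-gt_n}.$$
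Then $g=\omega/(1+\omega m)$, $z_M=f(w)$ and $g\bar g'(1+m+\bar m')=\psi$. Let $Q_n=(I-T_n\cdots T_1/z_n)^{-1}$ and $B_n=Q_n-I$. In particular, $B_0=mI$.

Put $\varepsilon=e^{gc/M}-1=g/N+O(N^{-2})$ and $u=u_{n+1}$. Changing $z_n$ to $z_{n+1}$ turns $Q_n$ into $\tilde Q=Q_n(I-\varepsilon B_n)^{-1}$. With $\tilde B=\tilde Q-I$, the Sherman–Morrison formula gives
$$Q_{n+1}=\tilde Q-\hat g\,\tilde Quu^H\tilde B,\qquad \hat g=\frac{\omega}{1+\omega u^H\tilde Bu}.\tag{15}$$

By (14), $V_t(w,w)\ge v_0>0$ for $w\in\mathcal K$ and $t\le c$. Let $\kappa=3+4/(v_0\min_{\mathcal K}|g|^2)$. Call time $n$ *good* if, for both $w$ and $w'$,
$$\|Q_n\|\le\Lambda,\qquad|\langle B_n\rangle-m|\le N^{-1/3},\qquad\langle Q_nQ_n^H\rangle\le\kappa.\tag{16}$$
Time $0$ is good for large $N$.

We modify the recursion (15) in two ways. We freeze it at the first time $\tau$ that is not good. We also replace $\hat g$ by $g$ whenever $|u^H\tilde Bu-m|>2N^{-1/3}$. Then always
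$$|\hat g-g|\le C\min\big(N^{-1/3},|u^H\tilde Bu-m|\big).\tag{17}$$
At a good time, $\tilde Q=Q_n+gQ_nB_n/N+O(\Lambda^3N^{-2})$. So by (9), w.o.p. no replacement occurs. On that event the true resolvents exist and equal the modified ones up to time $\tau\wedge M$. From now on $Q_n$ denotes the modified process.

Let $\mathbb E_n$ denote expectation given $u_1,\dots,u_n$, and let $\Delta_n=Q_{n+1}-Q_n$. At a good time, $\Delta_n$ is a rank-one matrix of norm $O(\Lambda^2)$ plus a matrix of norm $O(\Lambda^2/N)$. Since $\mathbb E_nuu^H=I/N$, the leading terms of its mean cancel:
$$\mathbb E_n\Delta_n=-\mathbb E_n\big[(\hat g-g)\tilde Quu^H\tilde B\big]+O(\Lambda^3N^{-2}).\tag{18}$$
Testing against unit vectors and using (17) and Cauchy–Schwarz gives
$$\|\mathbb E_n\Delta_n\|\le C\Lambda^2N^{-4/3}.\tag{19}$$

### B. Evaluation of $\langle B_n\rangle$

At a good time, (9) and (16) give $\mathbb E_n|u^H\tilde B\tilde Qu|^2\le C$. Taking the trace in (18) and using (17) and (9), we get
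$$|\mathbb E_n\langle\Delta_n\rangle|\le\frac CN\big(|\langle B_n\rangle-m|+N^{-1/2}\big).$$
Also $|\langle\Delta_n\rangle|\le C\Lambda^2/N$. By Azuma's inequality, the martingale part of $\langle B_n\rangle$ stays below $\Lambda^3N^{-1/2}\le N^{-3/8}$ w.o.p. Gronwall's inequality then gives, w.o.p.,
$$|\langle B_n\rangle-m|\le CN^{-3/8}\qquad(n\le\tau\wedge M).\tag{20}$$

### C. Evaluation of $\Upsilon$

Let $\Upsilon_n=g\bar g'\langle B_nB_n'^H\rangle$. At a good time, $|\Upsilon_n|\le C$ and $|\Upsilon_{n+1}-\Upsilon_n|\le C\Lambda^4/N$. By (19), the terms of this increment that are linear in $\Delta_n$ or $\Delta_n'$ have conditional mean $O(\Lambda^3N^{-4/3})$. The quadratic term is $g\bar g'$ times
$$\langle\Delta_n\Delta_n'^H\rangle=\frac{\hat g\,\overline{\hat g'}}N\,(u^H\tilde B\tilde B'^Hu)(u^H\tilde Q'^H\tilde Qu)+O(\Lambda^4N^{-2}).$$
By (9) and (17), this has conditional mean
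$$\frac{g\bar g'}N\langle B_nB_n'^H\rangle\langle Q_nQ_n'^H\rangle+O(\Lambda^4N^{-4/3}).$$
By (16), $g\bar g'\langle Q_nQ_n'^H\rangle=\Upsilon_n+\psi+O(N^{-1/3})$. Therefore
$$\mathbb E_n[\Upsilon_{n+1}-\Upsilon_n]=\frac1N\Upsilon_n(\Upsilon_n+\psi)+O(\Lambda^4N^{-4/3}).$$

Put $\mathcal D_n=\Upsilon_nV_{t_n}-1$. Since $\Upsilon_0=\alpha$, we have $\mathcal D_0=0$. Combining the last display with (13) gives
$$\mathbb E_n[\mathcal D_{n+1}-\mathcal D_n]=\frac1N\Upsilon_n\mathcal D_n+O(\Lambda^4N^{-4/3}).$$
The martingale part of $\mathcal D_{n\wedge\tau}$ stays below $\Lambda^5N^{-1/2}$ w.o.p., again by Azuma's inequality. Gronwall's inequality gives, w.o.p.,
$$|\mathcal D_n|\le C\Lambda^4N^{-1/3}\le CN^{-1/6}\qquad(n\le\tau\wedge M).\tag{21}$$

The same argument applies to the pairs $(w,w)$ and $(w',w')$. For these, (21) gives $\Upsilon_n\le2/v_0$ for large $N$. Hence, for both parameters,
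$$\langle Q_nQ_n^H\rangle\le2+2\langle B_nB_n^H\rangle<\kappa\qquad(n\le\tau\wedge M).\tag{22}$$

### D. The Spectral Norm

The difference $Y_n=\Delta_n-\mathbb E_n\Delta_n$ is the centered version of $-\hat g\tilde Quu^H\tilde B\,\mathbb I_{\{n<\tau\}}$. At a good time, (9) and Cauchy–Schwarz give
$$\mathbb E_n\big[(\|\tilde B^Hu\|^2+\|\tilde Qu\|^2)\,uu^H\big]\preceq\frac CNI.$$
Centering decreases second moments, so
$$\mathbb E_nY_nY_n^H\preceq\frac CN(Q_nQ_n^H+I),\qquad \mathbb E_nY_n^HY_n\preceq\frac CN(Q_n^HQ_n+I).$$
The uncentered matrix has rank one, so (9) also gives $\|Y_n\|_p\le C_p$. By (19), the accumulated drift has norm at most $C$. Thus (10) yields
$$\|Q_n\|_p^2\le C_pN^{2/p}+\frac{C_p}N\sum_{k<n}\|Q_k\|_p^2 .$$
By Gronwall's inequality, $\|Q_M\|_p^p\le C_pN$. The process is frozen at $\tau$, so
$$\mathbb P(\|Q_{\tau\wedge M}\|>\Lambda)\le C_pN^{1-\delta p}\quad\text{for every }p.$$

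Together with (20) and (22), this shows that time $\tau\wedge M$ is good w.o.p. Hence $\tau>M$. The claims follow from (16) and (21) at $n=M$. ∎

## Appendix C: Proof of Lemma 3

Let $G=(z-P)^{-1}$, which exists for almost every $z$. We have
$$(z-1)G=I-G(I-P),\qquad I-P=\omega\sum_{j}T_M\cdots T_{j+1}u_ju_j^H.$$
Let $P^{[j]}=T_j\cdots T_1T_M\cdots T_{j+1}$. Then $G\,T_M\cdots T_{j+1}=T_M\cdots T_{j+1}(z-P^{[j]})^{-1}$. The pair $(P^{[j]},u_j)$ has the same law as $(P,u_M)$. Since $t\mapsto t^{1/4}$ is subadditive, it suffices to prove
$$\mathbb E\int_{\mathcal A}\|Gu_M\|^{1/4}dA\le CN^{1/4}.\tag{23}$$

Condition on $P_0=T_{M-1}\cdots T_1$. Put $u=u_M$ and $G_0=(z-P_0)^{-1}$. By Sherman–Morrison,
$$Gu=\frac{G_0u}{u^HSu},\qquad S=bI+\omega zG_0=G_0(z-bP_0).$$
Let $S^\sharp=S$ in the complex case and $S^\sharp=(S+S^T)/2$ in the real case. For standard Gaussian $h$ we have $\mathbb E|h^HSh|^2\ge\|S^\sharp\|^2$. Apply (11) to whichever of the real and imaginary parts has the larger second moment. This gives $\mathbb E|h^HSh|^{-1/4}\le C\|S^\sharp\|^{-1/4}$. Since $\|h\|$ is independent of $u$ and $\mathbb E\|h\|^{-1/2}\ge N^{-1/4}$,
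$$\mathbb E_u\|Gu\|^{1/4}\le CN^{1/4}\big(\|G_0\|/\|S^\sharp\|\big)^{1/4}.\tag{24}$$

We claim that, for some numbers $\mu_1,\mu_2$ depending only on $P_0$,
$$\|S^\sharp\|\ge\frac\omega2|z|\,|\operatorname{Im}z|\,\|G_0\|-1,\qquad \|S^\sharp\|\ge\frac14|z-\mu_1||z-\mu_2|.\tag{25}$$
Note that $s_{\min}(G_0)\ge1/2$, because $|z|\le1$ and $\|P_0\|\le1$.

In the complex case, both bounds follow from the two expressions for $S$, with $\mu_1=b[P_0]_{1,1}$ and $\mu_2=0$.

In the real case, $G_0+G_0^T=G_0(2z-P_0-P_0^T)G_0^T$. The middle factor has least singular value at least $2|\operatorname{Im}z|$. Hence $\|G_0+G_0^T\|\ge|\operatorname{Im}z|\,\|G_0\|$, which gives the first bound. Next,
$$S+S^T=G_0\big[(z-bP_0)(z-P_0^T)+(z-P_0)(z-bP_0^T)\big]G_0^T.$$
The $(1,1)$ entry of the bracket is a quadratic in $z$ with leading coefficient $2$. Taking $\mu_1,\mu_2$ to be its roots gives the second bound.

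By (25), on $\mathcal A$,
$$\frac{\|G_0\|}{\|S^\sharp\|}\le\frac{C}{|\operatorname{Im}z|}\Big(1+\frac1{|z-\mu_1||z-\mu_2|}\Big).$$
By Cauchy–Schwarz, the fourth root of the right side has a bounded integral over $\mathcal A$, uniformly in $\mu_1,\mu_2$. With (24), this proves (23). ∎

## Appendix D: Proof of Theorems 1 and 2

Theorem 2(a) follows from Lemma 2 with a smaller $\delta$, since $(f(w)-P)^{-1}=Q(w)/f(w)$.

For $w\in\partial\Omega$, take $w'=w$ in the definitions of $\alpha$, $\beta$ and $\psi$. Then $\log(\beta/\alpha)=c\psi$ and $\psi=2\omega\operatorname{Re}w-\omega(2-\omega)|w|^2$. Consequently
$$|f(w)|=\exp\Big(-\frac c2\,\omega(2-\omega)|w|^2\Big)\qquad(w\in\partial\Omega).\tag{26}$$
Thus $\max_{\partial\Omega}|f|=e^{-\gamma}<1$.

### A. Proof of Theorem 2(b)

Fix $w_1\in\partial\Omega$ and $D>0$, and let $z_1=f(w_1)$. Take $\eta>0$ so small that $\mathcal A=\{|z-z_1|\le2\eta\}$ lies in $\{0<|z|<1\}$. Let $\mathcal N$ be the event that $P$ has no eigenvalue in $\mathcal A$. We show that $\mathbb P(\mathcal N)=O(N^{-D})$.

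By Lemma 3 and Markov's inequality, the integral in that lemma is at most $N^{D+2}$ outside an event of probability $O(N^{-D})$. On $\mathcal N$, the function $\|(z-P)^{-1}\|^{1/4}$ is subharmonic in $\mathcal A$. The sub-mean inequality then gives
$$\|(z-P)^{-1}\|\le CN^{4D+8}\qquad(|z-z_1|\le\eta).\tag{27}$$

Choose $w_0\in\Omega$ close to $w_1$, and let $d=\operatorname{dist}(w_0,\partial\Omega)\le|w_0-w_1|$. We take $w_0$ so close that the disc $|w-w_0|\le3d$ avoids $\mathcal E$ and is mapped by $f$ into $\{|z-z_1|\le\eta\}$. Pick $\xi$ with $|\xi|=1$ and $w_0+\xi d\in\partial\Omega$. Define
$$F(\zeta)=(\Upsilon V_c)(w_0+\xi\zeta,\ w_0+\xi\bar\zeta)-1 .$$
Both $\Upsilon$ and $V_c$ are holomorphic in $(w,\bar w')$. So, on $\mathcal N$, the function $F$ is holomorphic on $|\zeta|\le3d$. We know its size at three radii:

- By (27), $|F|\le N^{8D+17}$ on $|\zeta|=3d$ for large $N$.
- By Lemma 2, for any fixed $d'\in(0,d)$, w.o.p. $|F|\le N^{-1/7}$ on $|\zeta|=d'$.
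- By (14), $F(d)=-1$.

Let $\vartheta=\log(d/d')/\log(3d/d')$. Hadamard's three-circles theorem gives
$$1\le N^{-(1-\vartheta)/7+\vartheta(8D+17)}.$$
The exponent is negative when $d'$ is close enough to $d$, which is a contradiction. Hence $\mathcal N$ is contained in the exceptional events above, and $\mathbb P(\mathcal N)=O(N^{-D})$. ∎

### B. Proof of Theorem 1

Apply Theorem 2(b) at a point of $\partial\Omega$ of modulus $w_*$. Eigenvalues of $P$ inside the open unit disc belong to $P_{\mathcal R}$. So (26) gives $\varrho_N\ge e^{-\gamma}-\eta$ w.o.p., for every $\eta>0$.

For the upper bound, regard $f$ as a map into the Riemann sphere, and let $\mathcal O=\{|z|>e^{-\gamma}\}\cup\{\infty\}$. By (26),
$$f(\Omega)\cap\mathcal O=f(\overline\Omega)\cap\mathcal O.$$
The left side is open, and the right side is closed in $\mathcal O$. This set contains $f(1)=\infty$, and $\mathcal O$ is connected. Hence $f(\Omega)\supset\mathcal O$.

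If $c<1$, then (2) and Lemma 1 show that, w.o.p.,
$$s_{\min}(I-P_{\mathcal R})\ge\frac{\lambda_-}{\omega^{-1}+\|L\|}\ge2\eta_0$$
for a constant $\eta_0>0$. So the resolvent of $P_{\mathcal R}$ is bounded by $1/\eta_0$ on $|z-1|<\eta_0$.

We may assume $e^{-\gamma}+\eta<1$. Let $\mathcal Z=\{e^{-\gamma}+\eta\le|z|\le2\}$, with the disc $|z-1|<\eta_0$ removed if $c<1$. The set $\mathcal K=\overline\Omega\cap f^{-1}(\mathcal Z)$ is compact, and $f(\mathcal K)=\mathcal Z$. By (26), it lies in $\Omega$. It avoids $1$ and $1/b$, where $f$ equals $\infty$ and $0$. It also avoids $0$: if $c>1$ then $0\notin\overline\Omega$, and if $c<1$ then $f(0)=1\notin\mathcal Z$.

Theorem 2(a) therefore applies on $\mathcal K$. Since $\|P\|\le1$, w.o.p. $P_{\mathcal R}$ has no eigenvalue with $|z|\ge e^{-\gamma}+\eta$. Its resolvent has norm at most $N^{\delta/2}$ on the circle $|z|=e^{-\gamma}+\eta$. Cauchy's formula on this circle gives the bound on $\|P_{\mathcal R}^k\|$. The Borel–Cantelli lemma gives (5). ∎

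## Appendix E: Proof of Corollary 1

Let $c<1$ and $b\ge0$. Then $w_*$ is the least modulus at which $\ell\ge1/c$. For $|w|=r$, monotonicity gives $\ell(w)\le\ell(-r)$. Also, $\ell(-r)$ increases strictly from $1$ to $\infty$. So $w_*=|v|$ for the unique negative $v$ with $c\,\ell(v)=1$.

Let $c>1$. Then $w_*=\inf_\Omega|w|<1$. On a circle $|w|=r\le1$, both arguments of LM in (3) are affine in $\operatorname{Re}w$. By concavity, the minimum of $\ell$ on the circle is at $r$ or $-r$. Monotonicity gives $\ell(r)\le\ell(-r)$, after exchanging the two arguments if $b<0$. On $[0,1]$,
$$\ell(r)=\operatorname{LM}(1-r,1-br)\Big(1-\frac{(1+b)r}2\Big).\tag{28}$$
The first factor is concave, with derivative $-(1+b)/2<0$ at $0$. Hence $\ell$ decreases strictly from $1$ to $0$, and $w_*$ is the unique $v\in(0,1)$ with $c\,\ell(v)=1$.

In both cases, $c\,\ell(v)=1$ is equation (6). For $\omega=1$, substitute $1-v=e^s$. Then (6) becomes $c(e^{2s}-1)=2s$, and $\gamma=c(e^s-1)^2/2=s\tanh(s/2)$. ∎

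## Appendix F: Proof of Corollary 2

Let $\epsilon=|1-c|\le1/2$ and $\nu=2-\omega=1+b$.

First suppose $\nu\ge100\sqrt\epsilon$. If $c>1$, then (28) gives $\ell(r)\le(1-\nu r/2)^2$, so $w_*\le\epsilon/\nu$. If $c<1$, take $r=4\epsilon/\nu\le\nu/2$. Then
$$\ell(-r)\ge(1+r)|1+br|\ge1+\nu r-r^2\ge1+2\epsilon\ge1/c,$$
so $w_*\le4\epsilon/\nu$. In both cases $\gamma\le32\epsilon^2/\nu\le0.32\,\epsilon^{3/2}$.

Now let $\nu=n\sqrt\epsilon$ with $0<n\le100$. Near $(1,1)$, up to third-order terms, $\operatorname{LM}(\alpha,\beta)=\frac{\alpha+\beta}2-\frac{(\alpha-\beta)^2}{12}$. Uniformly in $n$ and for bounded $\zeta$, this gives
$$\ell(\sqrt\epsilon\,\zeta)=1+\epsilon\,q(\zeta)+O(\epsilon^{3/2}),\qquad q(\zeta)=|\zeta|^2-n\operatorname{Re}\zeta-\tfrac43(\operatorname{Re}\zeta)^2.$$
On the circle $|\zeta|=r$,
$$\min q=-nr-\frac{r^2}3,\qquad \max q=\begin{cases}r^2+\frac3{16}n^2,&r\ge3n/8,\\[2pt] nr-\frac{r^2}3,&r<3n/8.\end{cases}$$
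Both expressions are continuous in $(n,r)$ and strictly monotone in $r$. Let $r$ solve $\min q=-1$ if $c>1$, and $\max q=1$ if $c<1$. Then $w_*/\sqrt\epsilon\to r$ and $\gamma/\epsilon^{3/2}\to nr^2$, uniformly in $n$.

For $c>1$, we get $nr^2=r-r^3/3\le2/3$. Equality holds at $r=1$, that is, $n=2/3$.

For $c<1$, the first branch gives $nr^2=n(1-3n^2/16)\le8/9$. Equality holds at $n=4/3$, where $r^2=2/3\ge(3n/8)^2$. On the second branch $r^2<3/7$, so $nr^2=r+r^3/3<3/4$.

Both maxima exceed $0.32$, which proves the corollary. ∎

## Appendix G: Proof of Corollary 3

(a) Under sampling with replacement, $\bar P=(I-\omega UU^H/M)^M$. The limits of $\lambda_\pm$ give $\gamma_N^{\rm wr}\to\omega(1-\sqrt c)^2$.

For $c<1$, the parameter $s$ in (7) is positive, and $s>2\tanh(s/2)$. Therefore
$$c=\frac{2s}{(e^s-1)(e^s+1)}>\frac4{(e^s+1)^2},$$
which means $1-\sqrt c<\tanh(s/2)$. It follows that $\gamma(c,1)>2\tanh^2(s/2)>2(1-\sqrt c)^2$.

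(b) Let $P_\pi$ be the sweep matrix for the order $\pi$. Permuting the columns preserves the law of $H$. So, for each fixed $\pi$, the conclusion of Lemma 1 holds w.o.p. for the permuted matrix. By Markov's inequality and Borel–Cantelli, the fraction of orders for which it fails tends to zero almost surely.

Let $a\in\mathcal R$ be a unit eigenvector of $UU^H$ with eigenvalue $\lambda_-$. For every order satisfying Lemma 1, (2) gives $|a^H(I-P_\pi)a|\le C\|U^Ha\|^2=C\lambda_-$. For the other orders this quantity is at most $2$. Averaging over $\pi$,
$$\|\bar P_{\mathcal R}\|\ge a^H\bar Pa\ge1-C(1-\sqrt c)^2-o(1).$$
Taking logarithms proves the claim when $|1-c|$ is small. ∎
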